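\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{deft}{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{rques}{\textbf{Remarks}}
\newtheorem*{notat}{\textbf{Notations}}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\sE}{\mathsf E}
\newcommand{\rot}{\mathsf R}
\newcommand{\J}{\mathbf J}
\newcommand{\jw}{\langle w\rangle}
\DeclareMathOperator{\dv}{div}

\title{The three-dimensional finite Larmor radius approximation\\ at optimal integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

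\begin{abstract}
Han-Kwan (\cite{HK1}) derived the gyrokinetic limit of the Vlasov-Poisson system for ions in the three-dimensional finite Larmor radius scaling, for data bounded in $L^p$ with $p>3$ and a linearized law for the electrons. We derive it for all equi-integrable data with bounded energy, for the linearized law and for the true Maxwell-Boltzmann law, and we show that the electric field converges strongly. The limit is a renormalized solution, and a distributional one if $p>4/3$. For the linearized law both ranges are optimal: the flux may fail to be locally integrable for $p=4/3$, and the approximation is false for data which are only bounded in $L^1$. No extraction of a subsequence is needed when the limit datum is bounded and decays in velocity.
\end{abstract}

\section{Introduction and main results}

\subsection{Physical motivation}

In a magnetic field of strength $1/\ep$, an ion turns around a field line with a period and a radius of order $\ep$. Gyrokinetic models remove this rotation and keep the slow motion of the Larmor circle. In the finite Larmor radius scaling of Fr\'enod and Sonnendr\"ucker (\cite{FS}), perpendicular lengths are measured in units of the Larmor radius. The electric drift and the streaming along the field lines then take place on the same time scale.

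The price is that the Poisson equation degenerates in the parallel direction. In the limit, the field in a perpendicular plane depends only on the ions present in that plane. We ask how concentrated the ions may be before the approximation breaks down.

\subsection{Scaling and existing results}

\subsubsection{The mathematical model}

We write $x=(x_\perp,z)\in\T^2\times\T$, with $\T=\R/\mathbb Z$, and $v=(v_\perp,u)\in\R^2\times\R$. Set $\nabla_\ep=(\nabla_\perp,\ep\partial_z)$ and $\Delta_\ep=\Delta_\perp+\ep^2\partial_z^2$. The scaled system is
\begin{equation}\label{VP}
\left\{\begin{array}{l}
\partial_tf_\ep+\dfrac{v_\perp}{\ep}\cdot\nabla_\perp f_\ep+u\,\partial_zf_\ep+\Big(E_\ep+\dfrac{v\wedge e_z}{\ep}\Big)\cdot\nabla_vf_\ep=0,\\[2mm]
E_\ep=-\nabla_\ep V_\ep,\qquad N(V_\ep)-\Delta_\ep V_\ep=\rho_\ep:=\int f_\ep\,dv,\\[1mm]
f_\ep|_{t=0}=f_{\ep,0}.
\end{array}\right.
\end{equation}
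The electron density $N(V)$ follows either the linearized or the true Maxwell-Boltzmann law:
\[
\text{(L)}\quad N(V)=1+V,\qquad\qquad\text{(B)}\quad N(V)=e^V .
\]
The energy is the sum of non-negative terms
\[
\mathcal H_\ep(f_\ep)=\int|v|^2f_\ep\,dxdv+\ep\int\Big(|\nabla_\ep V_\ep|^2+2\int_0^{V_\ep}sN'(s)\,ds\Big)dx .
\]

\subsubsection{State of the art}

\begin{enumerate}
\item \underline{The 2D case}. When nothing depends on $(z,u)$, the two-scale limit was obtained in \cite{FS}; see also Bostan (\cite{Bos}) and Fr\'enod and Mouton (\cite{FM}). Bostan, Finot and Hauray (\cite{BFH}, \cite{BF}) computed the averaged interaction kernel and obtained strong convergence. Giorgi and Hauray (\cite{GH}) proved that the planar limit equation is well posed in weighted $L^\infty$ spaces.

\item \underline{The 3D case}. For (\ref{VP}), the best result we know is the following one. The limit system (\ref{lim}) is written in the next subsection.
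\begin{thm}[Han-Kwan, \cite{HK1}]\label{old}
Consider the law {\rm(L)} and non-negative data of mass one, with bounded energy, which are bounded in $L^p$ for some $p>3$. Along a subsequence, the Arsenev solutions $(f_\ep,E_\ep)$ two-scale converge (weakly), and their limit is described by a distributional solution of {\rm(\ref{lim})}.
\end{thm}
The law (B) is left as an open question in \cite{HK1}. The later papers \cite{HK2} and \cite{HK3} deal with other models: the first includes the polarization drift, and the second has a fixed background of ions.
\end{enumerate}

\subsection{The limit system and some useful definitions}

\begin{notat}
Let $\rot_\tau$ be the plane rotation of angle $\tau\in\Sp=\R/2\pi\mathbb Z$, and $\J=\rot_{\pi/2}$. The symbol $\fint d\tau$ denotes the mean over $\Sp$. We use the guiding center $y$ and the filtered Larmor vector $w$, and we set
\[
q=(y,w)\in Q=\T^2\times\R^2,\qquad Q_R=\{q:|w|\le R\},\qquad (q,z,u)\in\Omega=Q\times\T\times\R,
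\]
\[
P_\tau q=y+\rot_{-\tau}w,\qquad
\Theta_\tau(q,z,u)=\big((P_\tau q,z),(-\J\rot_{-\tau}w,u)\big),\qquad
A_\tau a=(-\J a,\J\rot_\tau a)\quad(a\in\R^2).
\]
The map $\Theta_\tau:\Omega\to\T^3\times\R^3$ is a measure-preserving bijection, and $|v|^2=|w|^2+u^2$. For a function $\psi$ on $Q$, its image under $P_\tau$ is
\[
\rho_\tau[\psi](x_\perp)=\int\psi(x_\perp-\rot_{-\tau}w,w)\,dw .
\]
For a function on $\Omega$, the same symbol includes an integration in $u$. Distances on $\T^2$ and $Q$ are written $|x-x'|$ and $|q-q'|$, and $\jw=(e^2+|w|^2)^{1/2}$. We denote by $\chi_\delta$ a standard mollifier in $x_\perp$, and by $L^1_{\rm w}$ the space $L^1(\Omega)$ with its weak topology.
\end{notat}

The limit system, for $G(t,q,z,u)\geq0$, is
\begin{equation}\label{lim}
\left\{\begin{array}{l}
\partial_tG+u\,\partial_zG+\dv_q(b\,G)=0,\\[1mm]
b(t,q,z)=\displaystyle\fint A_\tau\,\cE(t,\tau,P_\tau q,z)\,d\tau,\\[3mm]
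\cE=-\nabla_\perp V,\qquad N(V)-\Delta_\perp V=\rho_\tau[G(t)] .
\end{array}\right.
\end{equation}
On a plane $\{z=\text{const}\}$ containing no ions we set $N(V)=0$ and $\cE=0$; for (L) this is automatic. The field $b$ is divergence free in $q$. For (L), this is the system of \cite{HK1} in guiding center coordinates.

For rough data, the products $E_\ep f_\ep$ and $bG$ need not be locally integrable, so we follow DiPerna and Lions (\cite{DL1}, \cite{DL2}).

\begin{deft}
A non-negative function in $C(\R_+;L^1)$ is a \emph{renormalized solution} of {\rm(\ref{VP})} or {\rm(\ref{lim})} if its composition with every bounded continuous $\beta:\R_+\to\R$ solves the transport equation in the sense of distributions, the field being unchanged. A renormalized solution of {\rm(\ref{VP})} is \emph{admissible} if $\mathcal H_\ep(f_\ep(t))\le\mathcal H_\ep(f_{\ep,0})$ for all $t$, and $\int(f_\ep(t)-k)_+\,dxdv$ is independent of $t$ for all $k\ge0$.
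\end{deft}

\subsection{Statement of the results}

We make the following assumptions on the data:
\begin{itemize}
\item[(H1)] $f_{\ep,0}\ge0$, $\int f_{\ep,0}\,dxdv=1$ and $\mathcal H_\ep(f_{\ep,0})\le C_0$;
\item[(H2)] $\varpi(k):=\sup_\ep\int(f_{\ep,0}-k)_+\,dxdv$ tends to $0$ as $k\to\infty$.
\end{itemize}
Assumption (H1) is that of \cite{HK1}. Assumption (H2) is equi-integrability. It holds for data bounded in $L^p$ for any $p>1$, or in $L\log L$, and for any datum which does not depend on $\ep$.

\begin{thm}\label{main}
Consider either of the laws {\rm(L)} and {\rm(B)}. Let $f_\ep$ be admissible solutions of {\rm(\ref{VP})} whose data satisfy {\rm(H1)} and {\rm(H2)}. Every sequence $\ep\to0$ has a subsequence along which $f_{\ep,0}\rightharpoonup f_0$ weakly in $L^1$, and along which the following holds for all $T>0$. There is a renormalized solution $(G,\cE)$ of {\rm(\ref{lim})}, with bounded kinetic energy and $G(0)=G_0:=f_0\circ\Theta_0$, such that:
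\begin{enumerate}
\item[\rm(i)] $f_\ep(t)\circ\Theta_{t/\ep}\to G(t)$ in $C([0,T];L^1_{\rm w})$, and $f_\ep$ two-scale converges to $F(t,\tau)=G(t)\circ\Theta_\tau^{-1}$.
\item[\rm(ii)] The electric field converges strongly:
\[
\int_0^T\!\!\int_{\T^3}\big|E_\ep(t,x)-\big(\cE(t,t/\ep,x),0\big)\big|\,dxdt\to0 .
\]
\item[\rm(iii)] If $f_{\ep,0}\to f_0$ strongly in $L^1$, then $\sup_{t\le T}\|f_\ep(t)-F(t,t/\ep)\|_{L^1}\to0$.
\item[\rm(iv)] If $f_0\in L^p$ for some $p>4/3$, then $bG\in L^1_{\rm loc}([0,\infty)\times\Omega)$ and $G$ solves {\rm(\ref{lim})} in the sense of distributions.
\end{enumerate}
\end{thm}

The next result removes the extraction, under a condition on the limit datum alone.

\begin{thm}\label{uniq}
Consider either law, and assume that $0\le f_0\le C(1+|v|)^{-m}$ for some $m>3$. Then {\rm(\ref{lim})} has at most one renormalized solution with datum $f_0\circ\Theta_0$ whose kinetic energy is locally bounded in time. Hence, if in Theorem \ref{main} the whole family $f_{\ep,0}$ converges weakly to such an $f_0$, the conclusions hold for the whole family.
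\end{thm}

Finally, neither the exponent $4/3$ nor the restriction (H2) is an artefact of the proof.

\begin{thm}\label{sharp}
Consider the law {\rm(L)}. Each of the following situations occurs for some sequence $\ep\to0$ and some admissible solutions with bounded, compactly supported data satisfying {\rm(H1)}.
\begin{enumerate}
\item[\rm(a)] The data converge strongly in $L^1\cap L^{4/3}$, and the limit given by Theorem \ref{main} satisfies $bG\notin L^1_{\rm loc}((0,T)\times\Omega)$ for every $T>0$.
\item[\rm(b)] The data converge narrowly, as measures, to a bounded and compactly supported function $f_0$, but there are $\varphi\in C_c^\infty(Q)$ and $c,c'>0$ such that
\[
\liminf_{\ep\to0}\int_\Omega\big(f_\ep(t)\circ\Theta_{t/\ep}-f_0\circ\Theta_0\big)\,\varphi\ \ge c'\qquad\text{for all }t\in(0,c].
\]
In particular, no limit point of the solutions takes the initial value $f_0\circ\Theta_0$.
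\end{enumerate}
\end{thm}

\begin{rques}\leavevmode
\begin{enumerate}
\item The solutions of Theorem \ref{old} are admissible. Indeed, for fixed $\ep$ they satisfy $f_\ep\in L^\infty_tL^3$, $\rho_\ep\in L^\infty_tL^{3/2}$ and $E_\ep\in L^\infty_tW^{1,3/2}\subset L^\infty_tL^3$. They are therefore renormalized, by the commutator lemma of \cite{DL2}. Testing the equation for $\min(f_\ep,k)$ with a radial cut-off at $|v|\sim R$ gives an error $O(R^{-1}\|E_\ep\|_{3}\|\rho_\ep\|_{3/2})$, so its integral is conserved.

\item Theorem \ref{main} applies to any admissible solutions, and we do not revisit their construction. We refer to \cite{Ar}, \cite{DL1} and, for the law (B) on the torus, \cite{CKS}. These works are written without the magnetic term, which is smooth, divergence free and does no work. The only existence result used below is that of Arsenev solutions for (L) with bounded data, as in \cite{HK1}.

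\item The filtering comes from \cite{FS}, and the idea of averaging in the parallel variables from \cite{HK1}. There, the exponent $3$ comes from pairing a compact velocity average with a field which converges only weakly. Here, an $L^1$ stability estimate for the field, uniform in $\ep$ and insensitive to vacuum (Lemma \ref{ell}), turns the compactness of averages into strong convergence of the field. The limit equation is then studied along each line $t\mapsto z+tu$, where its field is two-dimensional.
\end{enumerate}
\end{rques}

\section{A priori uniform estimates}

\subsection{Equi-integrability}

Let $\mathcal K$ be the set of non-negative $g\in L^1(\Omega)$ such that
\[
\int g=1,\qquad\int(|w|^2+u^2)\,g\le C_0,\qquad\int(g-k)_+\le\varpi(k)\quad\text{for all }k .
\]
It is convex and closed, and it is weakly compact by the Dunford-Pettis theorem. Under the assumptions of Theorem \ref{main}, $f_\ep(t)\circ\Theta_\tau\in\mathcal K$ for all $\ep,t,\tau$. Separating $\min(g,k)\mathbf 1_{|v|\le R}$ from the rest of $g\in\mathcal K$, we obtain for all $k,R,\tau$
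\begin{equation}\label{split}
\rho_\tau[g]=\rho^1+\rho^2,\qquad\|\rho^1\|_{\infty}\le CkR^3,\qquad\|\rho^2\|_{1}\le\varpi(k)+C_0R^{-2}.
\end{equation}

\subsection{Stability of the electric field}

In the next lemma, $(\nabla,\Delta)$ stands either for $(\nabla_\ep,\Delta_\ep)$ on $\T^3$ or for $(\nabla_\perp,\Delta_\perp)$ on $\T^2$. Solvability and part (a) are the classical $L^1$ theory of Brezis and Strauss (\cite{BS}). An $H^1$ bound similar to (c) is in \cite{CKS}, together with stability estimates whose constants depend on $L^p$ norms of the densities, $p>1$. The main point here is (b).

\begin{lem}\label{ell}
For every non-zero $\rho\ge0$ in $L^1$, the equation $N(V)-\Delta V=\rho$ has a unique solution $V\in W^{1,1}$ with $N(V)\in L^1$. For $\rho=0$, set $N(V)=0$ and $\nabla V=0$. Let $V,V'$ correspond to $\rho,\rho'\ge0$.
\begin{enumerate}
\item[\rm(a)] $N(V)\ge0$, $\|N(V)-N(V')\|_1\le\|\rho-\rho'\|_1$, and $\|N(V)\|_s\le\|\rho\|_s$ for $1\le s\le\infty$.
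\item[\rm(b)] If $\rho-\rho'=r+\dv_\perp\xi$ with $r\in L^1$ and $\xi\in L^2$, then, with an absolute constant $C$,
\[
\|\nabla V-\nabla V'\|_1\le C\big(\|r\|_1+\|r\|_1^{1/2}+\|\xi\|_2\big).
\]
\item[\rm(c)] For the law {\rm(B)}, $\int|\nabla V|^2\le1+\int\rho\,(1+\log_+\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (L), we have $N(V)=(1-\Delta)^{-1}\rho=\int_0^\infty e^{-s}e^{s\Delta}\rho\,ds$, which gives (a). Part (b) follows from $\|\nabla e^{s\Delta}r\|_1\le Cs^{-1/2}\|r\|_1$ and $\|\nabla(1-\Delta)^{-1}\dv_\perp\xi\|_2\le\|\xi\|_2$. Both bounds are uniform in $\ep$.

We turn to (B), and first prove the estimates for any solutions. If $W\in W^{1,1}$, $\Delta W\in L^1$, and $\phi\in C^1(\R)$ is bounded and non-decreasing, then mollification and Fatou's lemma give
\begin{equation}\label{kato}
0\le\int\phi'(W)|\nabla W|^2\le-\int\phi(W)\,\Delta W .
\end{equation}
Taking $W=V-V'$ and letting $\phi$ tend to the sign function gives the $L^1$ contraction. Taking $W=V$ and $\phi\to\mathbf 1_{(\log k,\infty)}$ gives $\int(e^V-k)_+\le\int(\rho-k)_+$ for all $k>0$. This proves (a).

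Next take $W=V$ and $\phi(s)=-(e^s+\lambda)^{-1}$ with $\lambda>0$. As $\rho\ge0$, the right-hand side of (\ref{kato}) is at most $\int e^V/(e^V+\lambda)\le1$. Letting $\lambda\to0$, we get
\begin{equation}\label{weight}
\int e^{-V}|\nabla V|^2\le1,\qquad\text{hence}\qquad\int_S|\nabla V|\le\Big(\int_Se^V\Big)^{1/2}\quad\text{for every measurable }S .
\end{equation}
This proves (b) when one of the densities vanishes. Otherwise, take $W=V-V'$ and $\phi=\tanh$, and set
\[
I=\int\phi'(W)|\nabla W|^2,\qquad I'=\int(e^V-e^{V'})\,\phi(W).
\]
Both integrands are non-negative. Since $|\phi|\le1$ and $\|\nabla\phi(W)\|_2^2\le I$, inequality (\ref{kato}) yields $I+I'\le\|r\|_1+\|\xi\|_2I^{1/2}$. Thus $I+I'\le2\|r\|_1+\|\xi\|_2^2$. On $\{|W|\le1\}$, the function $\phi'(W)$ is bounded below. On $\{|W|>1\}$, we have $e^V+e^{V'}\le C(e^V-e^{V'})\phi(W)$, and we apply (\ref{weight}) to $V$ and to $V'$. Therefore
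\[
\int_{|W|\le1}|\nabla W|\le CI^{1/2},\qquad\int_{|W|>1}|\nabla W|\le C(I')^{1/2},
\]
which proves (b).

For (c), (\ref{weight}) gives $\int_{V\le0}|\nabla V|^2\le1$. Letting $\phi(s)$ increase to $s_+$ in (\ref{kato}) gives $\int_{V>0}|\nabla V|^2\le\int\rho V_+$, and $\rho V_+\le\rho\log_+\rho+e^V$.

Uniqueness follows from (a). For smooth positive $\rho$, a smooth solution exists because constants provide sub- and supersolutions. If such densities $\rho_j$ converge in $L^1$ to $\rho\neq0$, then $e^{V_j}$ and $V_j-\int V_j$ converge in $L^1$ and $W^{1,1}$ respectively, by (a) and (b). The means $\int V_j$ stay bounded because the limit of $e^{V_j}$ is finite and non-zero. This gives existence.
\end{proof}

For $\rho\ge0$ in $L^1(\T^3)$, let $\sE_\ep[\rho]=-\nabla_\ep V$. Let $\sE_0[\rho]=(-\nabla_\perp V,0)$, where $V$ is now computed on each plane $\{z=\text{const}\}$. By (b), and Jensen's inequality in $z$ when $\ep=0$,
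\begin{equation}\label{holder}
\|\sE_\ep[\rho]-\sE_\ep[\rho']\|_1\le C\big(\|\rho-\rho'\|_1+\|\rho-\rho'\|_1^{1/2}\big)\qquad\text{for all }\ep\ge0 .
\end{equation}
In particular, $E_\ep$ is bounded in $L^\infty_tL^1_x$.

\begin{lem}\label{cons}
As $\ep\to0$, $\sE_\ep[\rho]\to\sE_0[\rho]$ in $L^1(\T^3)$, uniformly for $\rho\geq0$ in a compact subset of $L^1(\T^3)$.
\end{lem}

\begin{proof}
By (\ref{holder}), it is enough to treat one smooth positive $\rho$. The potential $V$ computed plane by plane is then smooth on $\T^3$, by the implicit function theorem. It solves $N(V)-\Delta_\ep V=\rho-\ep^2\partial_z^2V$, and the right-hand side is positive for small $\ep$. Hence $\|\sE_\ep[\rho]+\nabla_\ep V\|_1=O(\ep)$ by (\ref{holder}).
\end{proof}

\section{Transport by the gyroaveraged field}

We show that non-negative bounded solutions of the linear transport equation in (\ref{lim}) are strong limits of solutions for mollified fields. The method is known. It combines the superposition principle, the logarithmic functional of Crippa and De Lellis (\cite{CDL}), and the splitting of an $L^1$ source used by Bouchut and Crippa (\cite{BC}). It was applied to the Vlasov-Poisson system in \cite{BBC} and \cite{ACF}, and the $\log\log$ weight below is borrowed from \cite{ACF}. Our field involves an average in $\tau$ and has no regularity in $z$, so we give a full proof.

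We use the superposition principle in the following form (\cite[Theorem 3.4]{AC}). \emph{Let $(\mu_t)_{0\le t\le T}$ be a narrowly continuous family of finite positive measures on $\R^d$ solving $\partial_t\mu+\dv(B\mu)=0$, where $B$ is Borel and $\iint|B|\,d\mu_tdt<\infty$. Then the $\mu_t$ are the time marginals of a finite measure on $C([0,T];\R^d)$ which is concentrated on absolutely continuous integral curves of $B$.}

Let $\Gamma$ be the Green function of $-\Delta_\perp$ on $\T^2$. It satisfies $|\nabla\Gamma(x)|\le C|x|^{-1}$ and $|\nabla^2\Gamma(x)|\le C|x|^{-2}$. We will often use the identity
\begin{equation}\label{pull}
\int_{Q_R}|a(P_\tau q)|\,dq=\pi R^2\|a\|_{L^1(\T^2)} .
\end{equation}

\begin{lem}\label{line}
Let $\sigma(t,\tau,x_\perp)$ be a Borel function with $\|\sigma(t,\tau)\|_{L^1(\T^2)}\le\nu(t)$, where $\nu\in L^1(0,T)$. Set
\[
b(t,q)=-\fint A_\tau\,(\nabla\Gamma*\sigma)(t,\tau,P_\tau q)\,d\tau .
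\]
Define $b_j$ in the same way from $\sigma_j=\chi_{1/j}*\sigma$, and let $X_j(t)$ be its flow on $Q$. Let $h\ge0$ be a bounded, weakly-$*$ continuous solution of $\partial_th+\dv_q(bh)=0$ on $[0,T]\times Q$, with $h(0)\in L^1(Q)$. Then, for every $t\in[0,T]$,
\[
h(0)\circ X_j(t)^{-1}\to h(t)\quad\text{strongly in }L^1(Q).
\]
\end{lem}

\begin{proof}
The field $b_j$ is divergence free and $\|b_j(t)\|_{C^1}\le C_j\nu(t)$, so $X_j$ is global and preserves the measure.

\medskip\noindent\emph{Large velocities.} Let $\omega=\jw\log\jw$ and $\Lambda=\log\log\jw$. Then $|\nabla\Lambda|\le1/\omega$ and $\omega^{-2}\in L^1(\R^2)$. We have $|A_\tau a|=\sqrt2|a|$ and $\|(\sqrt2|\nabla\Gamma|-\lambda)_+\|_1\le C/\lambda$ for $\lambda>0$. Splitting the kernel at the level $\lambda=\omega(w)$, we find
\begin{equation}\label{growth}
\frac{|b(t,q)|}{\omega(w)}\le\nu(t)+\nu_1(t,q),\qquad \nu_1\ge0,\qquad\int\nu_1\,dy\le\frac{C\nu(t)}{\omega(w)^2}.
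\end{equation}
In particular $\nu_1\in L^1((0,T)\times Q)$.

Let $\zeta$ be smooth and non-increasing, equal to $1$ on $\R_-$ and to $0$ on $[1,\infty)$. Test the equation with $\zeta(\Lambda+\int_0^t\nu-R)$. Since $\nu+b\cdot\nabla\Lambda\ge-\nu_1$,
\[
\frac d{dt}\int h\,\zeta\,dq=\int h\,\zeta'\,(\nu+b\cdot\nabla\Lambda)\,dq\le\|h\|_\infty\int|\zeta'|\,\nu_1\,dq .
\]
The right-hand side tends to $0$ in $L^1(0,T)$ as $R\to\infty$, so $\|h(t)\|_1\le\|h(0)\|_1$. By (\ref{growth}), it follows that $\iint h|b|/\omega\,dqdt<\infty$. Testing now with $\zeta(\Lambda-R)$ shows that the mass is constant. In particular $h$ is narrowly continuous.

The map $\iota(q)=(\jw^{-2}e^{2\pi iy_1},\jw^{-2}e^{2\pi iy_2},\jw^{-2}w,\Lambda(w))$ is a proper smooth embedding of $Q$ into $\R^7$, and $|D\iota|\le C/\omega$. The superposition principle therefore applies to the image of $h$ under $\iota$. Pulling back, we get a finite measure $\eta$ on $C([0,T];Q)$, concentrated on integral curves $\gamma$ of $b$, whose time marginals are $h(t)\,dq$.

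\medskip\noindent\emph{Increments of the field.} For $0<\delta\le1/2$ let $k_\delta(x)=|x|^{-1}(|x|+\delta)^{-1}$, so that $\|k_\delta\|_1\le C\log(1/\delta)$. If $|x|\le|x'|$, then
\[
|\nabla\Gamma(x)-\nabla\Gamma(x')|\le C\min\Big(\frac1{|x|},\frac{|x-x'|}{|x|^2}\Big)\le C(\delta+|x-x'|)\,k_\delta(x).
\]
Writing $b=b_l+(b-b_l)$ for an arbitrary index $l$, we deduce
\begin{equation}\label{incr}
|b(t,q)-b(t,q')|\le(\delta+|q-q'|)\big(C_l\nu(t)+U(t,q)+U(t,q')\big),
\end{equation}
where $U(t,q)=C\fint(k_\delta*|\sigma-\sigma_l|)(t,\tau,P_\tau q)\,d\tau$. Let $\alpha_l$ be the norm of $\sigma-\sigma_l$ in $L^1((0,T)\times\Sp\times\T^2)$; it tends to $0$. By (\ref{pull}),
\begin{equation}\label{U}
\int_0^T\!\!\int_{Q_R}U\le C_R\,\alpha_l\log(1/\delta),\qquad\int_0^T\!\!\int_{Q_R}|b-b_j|\le C_R\,\alpha_j .
\end{equation}

\medskip\noindent\emph{Convergence of the trajectories.} Fix $s\in[0,T]$ and set
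\[
\gamma_j(t)=X_j(t)X_j(s)^{-1}\gamma(s),\qquad D_j(\gamma)=\min\Big(1,\sup_{t\le T}|\gamma(t)-\gamma_j(t)|\Big).
\]
Under $\eta$, both $\gamma(t)$ and $\gamma_j(t)$ have densities bounded by $\|h\|_\infty$. Let $\mathcal C_R$ be the set of curves which stay in $Q_R$. For $\gamma\in\mathcal C_R$, we differentiate $\log(1+|\gamma-\gamma_j|/\delta)$ on both sides of $s$, until the distance reaches $1$. Up to these times both curves are in $Q_{R+1}$. By (\ref{incr}) and (\ref{U}),
\[
\int_{\mathcal C_R}\log\Big(1+\frac{D_j}\delta\Big)d\eta\le C_l+C_R\,\alpha_l\log\frac1\delta+C_R\frac{\alpha_j}\delta ,
\]
with constants depending also on $h$ and $\nu$. For $0<\theta<1$, this gives
\[
\limsup_{j\to\infty}\eta(\mathcal C_R\cap\{D_j>\theta\})\le\frac{C_l+C_R\,\alpha_l\log(1/\delta)}{\log(1+\theta/\delta)} .
\]
Let $\delta\to0$, then $l\to\infty$, then $R\to\infty$. We obtain that $D_j\to0$ in $\eta$-measure.

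\medskip\noindent\emph{Conclusion.} With $s=0$, we find that $h(0)\circ X_j(t)^{-1}\rightharpoonup h(t)$. With $s=t$, we find that $h(t)\circ X_j(t)\rightharpoonup h(0)$. These limits hold narrowly, hence weakly in $L^2$. Therefore $\|h(t)\|_2\le\|h(0)\|_2\le\|h(t)\|_2$, and the first convergence is strong in $L^2$. Since the functions are non-negative and have the same mass, it is strong in $L^1$.
\end{proof}

Now let $G\ge0$ belong to $C(\R_+;L^1_{\rm w})$, and define $V,\cE,b$ by the last two lines of (\ref{lim}). Then $\cE=-\nabla\Gamma*\sigma$ with $\sigma=\rho_\tau[G]-N(V)$, and by Lemma \ref{ell}(a),
\[
\|\sigma(t,\tau,\cdot,z)\|_{L^1(\T^2)}\le2n(t,z),\qquad n(t,z):=\int G\,dqdu .
\]
By Fubini's theorem, $t\mapsto n(t,z+tu)$ is locally integrable for almost every $(z,u)$. Let $X_j(t;z,u)$ be the flow of the mollified field $b_j(t,\cdot,z+tu)$, and set
\[
Z_j(t)(q,z,u)=\big(X_j(t;z,u)q,\ z+tu,\ u\big).
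\]
These maps are invertible and preserve the measure on $\Omega$.

\begin{prop}\label{lag}
Let $G$ and $b$ be as above.
\begin{enumerate}
\item[\rm(a)] If $h\in C(\R_+;L^1_{\rm w})$ is non-negative and bounded and solves $\partial_th+u\partial_zh+\dv_q(bh)=0$, then $h(0)\circ Z_j(t)^{-1}\to h(t)$ in $L^1(\Omega)$ for every $t$.
\item[\rm(b)] $G$ is a renormalized solution of {\rm(\ref{lim})} if and only if
\begin{equation}\label{rep}
G(0)\circ Z_j(t)^{-1}\to G(t)\quad\text{in }L^1(\Omega),\quad\text{for every }t .
\end{equation}
In that case, for every $t$ and almost every $(z,u)$, the functions $G(t,\cdot,z+tu,u)$ and $G(0,\cdot,z,u)$ are equimeasurable on $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
The equation for $h(t,q,z+tu,u)$ contains no derivative in $(z,u)$. Testing it with a countable dense family of functions of $q$, we see that it holds on $[0,T]\times Q$ for almost every $(z,u)$. Moreover, at any given time, the weakly-$*$ continuous representative agrees with $h(t,\cdot,z+tu,u)$ for almost every $(z,u)$. Part (a) follows from Lemma \ref{line} and dominated convergence, with the dominating function $2\int h(0)\,dq$.

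If $G$ is renormalized, apply (a) to $\min(G,k)$ and let $k\to\infty$. This gives (\ref{rep}), since composition with $Z_j(t)^{-1}$ is an isometry of $L^1$.

Conversely, assume (\ref{rep}). The function $\beta(G(0))\circ Z_j(t)^{-1}$ solves the equation with field $b_j$, and $b_j\to b$ in $L^1_{\rm loc}$. Passing to the limit in the time-integrated formulation, we find that $\beta(G)$ solves the equation with field $b$ and is weakly-$*$ continuous in time. Applied to $\min(G,k)$ and to its square, this gives the continuity of $\min(G,k)$ in $L^2_{\rm loc}$. Since $G([0,T])$ is weakly compact in $L^1$, it follows that $G\in C(\R_+;L^1)$.

For the last assertion, extract from (\ref{rep}) a subsequence which converges in $L^1(Q)$ for almost every $(z,u)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{\underline{Step 1}: Filtering and truncating}

Let $g_\ep(t)=f_\ep(t)\circ\Theta_{t/\ep}\in\mathcal K$, so that $\rho_\ep(t)=\rho_{t/\ep}[g_\ep(t)]$. The curves $\tau\mapsto\Theta_\tau(q,z,u)$ are the characteristics of $v_\perp\cdot\nabla_\perp+(v\wedge e_z)\cdot\nabla_v$. The inverse of $\Theta_\tau$ is given by $y=x_\perp-\J v_\perp$ and $w=\J\rot_\tau v_\perp$. Hence, for $k\in\mathbb N$, the function $h_\ep^k=\min(g_\ep,k)$ solves
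\begin{equation}\label{filt}
\partial_th_\ep^k+u\,\partial_zh_\ep^k+\dv_q(b_\ep h_\ep^k)+\partial_u(a_\ep h_\ep^k)=0,
\end{equation}
where
\[
b_\ep=A_{t/\ep}E_{\ep,\perp}(t,P_{t/\ep}q,z),\qquad a_\ep=E_{\ep,\parallel}(t,P_{t/\ep}q,z).
\]
By (\ref{holder}) and (\ref{pull}), $a_\ep$ and $b_\ep$ are bounded in $L^\infty_tL^1(Q_R\times\T)$ for each $R$. So $t\mapsto\int h_\ep^k\varphi$ is Lipschitz, uniformly in $\ep$, for $\varphi\in C_c^\infty(\Omega)$. The functions $h_\ep^k(t)$ stay in a weakly compact subset of $L^1$, and $\|g_\ep(t)-h_\ep^k(t)\|_1\le\varpi(k)$. By Ascoli's theorem and a diagonal extraction, for all $k$ and $T$,
\begin{equation}\label{weak}
h_\ep^k\to h^k,\quad g_\ep\to G\quad\text{in }C([0,T];L^1_{\rm w}),\qquad G(t)\in\mathcal K,\qquad\|G(t)-h^k(t)\|_1\le\varpi(k).
\end{equation}
At $t=0$ this gives $f_{\ep,0}\rightharpoonup f_0:=G(0)\circ\Theta_0^{-1}$.

Let $\Psi$ be continuous with compact support in $\R_+\times\Sp\times\Omega$. The functions $\Psi(t,\tau,\cdot)$ form a compact set for the uniform norm. Thus (\ref{weak}) and the averaging of periodic functions give
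\begin{equation}\label{two}
\iint g_\ep(t)\,\Psi(t,t/\ep)\to\iint G(t)\fint\Psi(t,\tau)\,d\tau,
\end{equation}
and likewise for $h_\ep^k$ and $h^k$. After the change of variables $\Theta_\tau$, this is the two-scale convergence of $f_\ep$ to $F$. We have proved (i). From now on, $\cE$ and $b$ are the fields associated with $G$.

\subsection*{\underline{Step 2}: Compactness of the moments}

We use the following case of the averaging lemma (\cite{DLM}, \cite{Bez}). \emph{If $m_\ep$ and $S_\ep$ are bounded in $L^{5/4}(\R^3)$ and
\[
\partial_tm_\ep+u\,\partial_zm_\ep=(1-\Delta_{t,z})^{1/4}(1-\partial_u^2)S_\ep,
\]
then for $\psi\in C_c^\infty(\R)$ the averages $\int m_\ep\psi(u)\,du$ are bounded in $W^{s,5/4}(\R^2)$ for some $s>0$.}

Let $\varphi\in C_c^\infty(Q)$, let $\zeta\in C_c^\infty((0,\infty)\times\R^2)$, and take $m_\ep=\zeta(t,z,u)\int h_\ep^k\varphi\,dq$. These functions are uniformly bounded and have a fixed compact support. By (\ref{filt}),
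\[
\partial_tm_\ep+u\,\partial_zm_\ep=S_\ep^0+\partial_uS_\ep^1,
\]
with $S_\ep^0$ and $S_\ep^1$ bounded in $L^1(\R^3)$. The kernel of $(1-\Delta_{t,z})^{-1/4}$ has a singularity $|(t,z)|^{-3/2}$ and belongs to $L^{5/4}(\R^2)$. The kernel $\frac12e^{-|u|}$ of $(1-\partial_u^2)^{-1}$ and its derivative belong to $L^{5/4}(\R)$. So the lemma applies, and
\[
\int(h_\ep^k-h^k)\,\varphi(q)\psi(u)\,dqdu\to0\quad\text{in }L^1((0,T)\times\T).
\]
Using (\ref{weak}) and the bound on the kinetic energy, we deduce that $\int(g_\ep-G)\varphi\,dqdu\to0$ in $L^1((0,T)\times\T)$ for every bounded continuous $\varphi$ on $Q$.

For fixed $\delta$, the functions $q\mapsto\chi_\delta(x_\perp-P_\tau q)$, indexed by $(\tau,x_\perp)$, are uniformly bounded and form a compact subset of $C(Q_R)$ for each $R$. A finite covering argument, together with the bound on the kinetic energy, then yields
\begin{equation}\label{mom}
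\int_0^T\sup_\tau\big\|\chi_\delta*\rho_\tau[g_\ep(t)-G(t)]\big\|_{L^1(\T^3)}\,dt\to0\qquad\text{for every }\delta>0 .
\end{equation}

\subsection*{\underline{Step 3}: Strong convergence of the electric field}

For a bounded function $\varrho$,
\[
\varrho-\chi_\delta*\varrho=\dv_\perp\int\!\!\int_0^1\chi_\delta(a)\,a\,\varrho(x_\perp-sa,z)\,dsda,
\]
and the vector field on the right is bounded by $\delta\|\varrho\|_\infty$. Let $\tilde\rho_\ep(t)=\rho_{t/\ep}[G(t)]$. Applying (\ref{split}) to $g_\ep(t)$ and to $G(t)$, we can write $\rho_\ep-\tilde\rho_\ep=r+\dv_\perp\xi$ with
\[
\|r\|_1\le\|\chi_\delta*(\rho_\ep-\tilde\rho_\ep)\|_1+4\big(\varpi(k)+C_0R^{-2}\big),\qquad\|\xi\|_\infty\le CkR^3\delta .
\]
We use Lemma \ref{ell}(b) and (\ref{mom}), and we let $\ep\to0$, then $\delta\to0$, then $k,R\to\infty$. This gives
\[
\int_0^T\|E_\ep(t)-\sE_\ep[\tilde\rho_\ep(t)]\|_1\,dt\to0 .
\]
For each $t$, the set $\{\rho_\tau[G(t)]:\tau\in\Sp\}$ is compact in $L^1(\T^3)$. By Lemma \ref{cons} and dominated convergence, we may replace $\sE_\ep[\tilde\rho_\ep(t)]$ by $\sE_0[\tilde\rho_\ep(t)]=(\cE(t,t/\ep),0)$. This proves (ii).

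\subsection*{\underline{Step 4}: Passing to the limit}

We test (\ref{filt}) with a smooth compactly supported function, for fixed $k$. By (ii) and (\ref{pull}), the term containing $a_\ep$ tends to $0$, and in $b_\ep$ we may replace $E_{\ep,\perp}(t)$ by $\cE(t,t/\ep)$. By (\ref{holder}), $\cE$ belongs to $L^1(0,T;C(\Sp;L^1(\T^3)))$, where smooth functions are dense. Replacing $\cE$ by a smooth approximation produces an error which is small uniformly in $\ep$, and then (\ref{two}) applies. We obtain
\[
\partial_th^k+u\,\partial_zh^k+\dv_q(b\,h^k)=0 .
\]
Proposition \ref{lag}(a) gives
\begin{equation}\label{hk}
h^k(t)=\lim_{j\to\infty}h^k(0)\circ Z_j(t)^{-1}\quad\text{in }L^1(\Omega).
\end{equation}
By (\ref{weak}), $\limsup_j\|G(t)-G_0\circ Z_j(t)^{-1}\|_1\le2\varpi(k)$ for every $k$. So (\ref{rep}) holds, and $G$ is a renormalized solution.

\subsection*{\underline{Step 5}: Strong convergence of the density}

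If the data converge strongly, then $h^k(0)=\min(G_0,k)$ and $\|h_\ep^k(0)\|_2\to\|h^k(0)\|_2$. The norms $\|h_\ep^k(t)\|_2$ and $\|h^k(t)\|_2$ are constant in time, by admissibility and by (\ref{hk}). If $t_\ep\to t$, then $h_\ep^k(t_\ep)$ converges to $h^k(t)$ weakly in $L^2$, with convergence of the norms. The convergence is therefore strong in $L^2$, and in $L^1$ by the bound on the kinetic energy. Letting $k\to\infty$, we get $g_\ep(t_\ep)\to G(t)$ in $L^1$. Since $G\in C(\R_+;L^1)$, this proves (iii).

\subsection*{\underline{Step 6}: Integrability of the flux for $p>4/3$}

We combine two gains of integrability, one from the parallel streaming and one from the gyration. The first is a periodic, bilinear form of the kinetic Strichartz estimates of \cite{CP}. For a function $\alpha$ on $\T\times\R$, write $\tilde\alpha(t,z)=\int\alpha(z-tu,u)\,du$.

\begin{lem}\label{bil}
Let $\alpha\in L^1\cap L^p$ and $\gamma\in L^1\cap L^s$ be non-negative, with $1\le\frac1p+\frac1s<\frac32$. Then $\tilde\alpha\tilde\gamma\in L^1((0,T)\times\T)$.
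\end{lem}

\begin{proof}
The integral of $\tilde\alpha\tilde\gamma$ equals $\int\alpha(z,u)\,\gamma(z+z',u-u')\,K(z',u')\,dz'du'dzdu$, where $K(\cdot,u')$ is the density of the image of Lebesgue measure on $(0,T)$ under $t\mapsto tu'\in\T$. If $T|u'|\ge1$, then $K\le2T$. If $T|u'|<1$, then $K(\cdot,u')$ equals $|u'|^{-1}$ on an arc of length $T|u'|$ and vanishes elsewhere. Hence $K\in L^\infty+L^r$ for every $1\le r<2$. We conclude by Young's inequality with $\frac1p+\frac1s+\frac1r=2$.
\end{proof}

Since $G_0\in L^1\cap L^p$, we may assume $4/3<p<2$, so that $2<p'<4$. Let $\alpha(z,u)=\|G_0(\cdot,z,u)\|_{L^p(Q)}\mathbf 1_{|u|\le R}$, which belongs to $L^1\cap L^p$. By H\"older's inequality and the equimeasurability in Proposition \ref{lag},
\begin{equation}\label{flux}
\int_{|u|\le R}\int_{Q_R}G\,|b|\,dqdu\le\tilde\alpha(t,z)\,\|b(t,\cdot,z)\|_{L^{p'}(Q_R)} .
\end{equation}
We show that the right-hand side is integrable on $(0,T)\times\T$. Then (iv) follows by letting $k\to\infty$ in the equation for $\min(G,k)$.

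\medskip\noindent\emph{The law {\rm(L)}.} For $\psi\in L^1(Q)$, set
\[
H[\psi](q)=\fint\big((1-\Delta_\perp)^{-1}\rho_\tau[\psi]\big)(P_\tau q)\,d\tau,\qquad b[\psi]=\big(\J\nabla_yH[\psi],-\J\nabla_wH[\psi]\big).
\]
Then $b(t,\cdot,z)=b[\psi]$ with $\psi=\int G\,du$. The Fourier coefficients in $y$ are
\begin{equation}\label{bessel}
\widehat{H[\psi]}(k,w)=\frac1{1+|k|^2}\int J_0(|k||w-w'|)\,\hat\psi(k,w')\,dw',\qquad k\in2\pi\mathbb Z^2,
\end{equation}
where $J_0$ is the Bessel function. The mode $k=0$ does not contribute to $b[\psi]$. Since $|J_0(s)|+|J_0'(s)|\le Cs^{-1/2}$, the other modes satisfy
\[
|\widehat{b[\psi]}(k,w)|\le C|k|^{-3/2}\int|w-w'|^{-1/2}\,|\psi(q')|\,dq' .
\]
Because $p>4/3$, the sequence $|k|^{-3/2}$ is in $\ell^p$, and the norm of $w\mapsto|w-w'|^{-1/2}$ in $L^{p'}(|w|\le R)$ is at most $C_R\langle w'\rangle^{-1/2}$. The Hausdorff-Young and Minkowski inequalities give
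\[
\|b(t,\cdot,z)\|_{L^{p'}(Q_R)}\le C_R\int\jw^{-1/2}\,G\,dqdu .
\]
Choose $s\in(1,4/3)$ with $\frac1p+\frac1s<\frac32$. As $\jw^{-1/2}\in L^\infty\cap L^{s'}(Q)$, the last integral is at most $C\tilde\gamma(t,z)$, where
\[
\gamma(z,u)=\min\big(\|G_0(\cdot,z,u)\|_{L^1(Q)},\|G_0(\cdot,z,u)\|_{L^s(Q)}\big)\in L^1\cap L^s .
\]
Lemma \ref{bil} now applies to (\ref{flux}).

\medskip\noindent\emph{The law {\rm(B)}.} By the usual interpolation between the $L^p$ norm and the kinetic energy, $\rho_\tau[G(t)]$ is bounded in $L^r(\T^3)$ for some $r>1$. By Lemma \ref{ell}(c), $\cE$ is bounded in $L^2(\T^3)$, uniformly in $(t,\tau)$. By Lemma \ref{bil}, $\tilde\alpha\in L^2((0,T)\times\T)$. It is therefore enough to prove that, for $\phi_\tau(x_\perp)\ge0$,
\begin{equation}\label{xray}
\Big\|\fint\phi_\tau\circ P_\tau\,d\tau\Big\|_{L^{p'}(Q_R)}^2\le C_R\fint\|\phi_\tau\|_{L^2(\T^2)}^2\,d\tau .
\end{equation}
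Let $\Pi=(\phi_\tau\circ P_\tau)(\phi_{\tau'}\circ P_{\tau'})$. By (\ref{pull}), $\|\Pi\|_{L^1(Q_R)}\le C_R\|\phi_\tau\|_2\|\phi_{\tau'}\|_2$. The map $\rot_{-\tau'}-\rot_{-\tau}$ is a similarity of ratio $\lambda=2|\sin\frac{\tau-\tau'}2|$, so a change of variables gives $\|\Pi\|_{L^2(Q_R)}\le C_R\lambda^{-1}\|\phi_\tau\|_2\|\phi_{\tau'}\|_2$. By interpolation,
\[
\|\Pi\|_{L^{p'/2}(Q_R)}\le C_R\,\lambda^{-(2-4/p')}\|\phi_\tau\|_2\|\phi_{\tau'}\|_2 .
\]
The left-hand side of (\ref{xray}) is at most the mean of this quantity in $(\tau,\tau')$. Since $2-4/p'<1$, Young's inequality on $\Sp$ gives (\ref{xray}). The proof of Theorem \ref{main} is complete. \qed

\section{Proof of Theorem \ref{uniq}}

The main task is to show that \emph{every} renormalized solution with such a datum has a bounded density. We do this by propagating moments, in the spirit of \cite{LP}, along each line $t\mapsto z+tu$. We then follow Loeper's argument (\cite{Loe}), which was adapted to the law (B) in \cite{GPI}.

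\subsection*{\underline{Step 1}: A moment inequality}

Fix $m'\in(2,m-1)$. Then $G_0\le\kappa(u)\jw^{-m'}$ with $\kappa=C(1+|u|)^{m'-m}\in L^1(\R)$. Let $G$ be a solution and $h=G/\kappa$. By Proposition \ref{lag}, $h$ and $\int h\,dq$ are bounded. Set
\[
M_{a,l}(t,z,u)=\int\jw^lh^a\,dq,\qquad\mathsf e_s(t,z)=\sup_\tau\|\cE(t,\tau,\cdot,z)\|_{L^s(\T^2)} .
\]
We claim that if $l>0$, $a\ge1$ and $am'>l+2$, then
\begin{equation}\label{moment}
M_{a,l}(t,z,u)^{\frac1{l+2}}\le C+C\int_0^t\mathsf e_{l+2}\big(t',z-(t-t')u\big)\,dt' .
\end{equation}
For a bounded function $\psi\ge0$ on $Q$, splitting the $w$-integral at a radius and optimizing gives
\begin{equation}\label{interp}
\rho_\tau[\jw^{l-1}\psi]\le C\rho_\tau[\jw^l\psi]^{\frac{l+1}{l+2}},\qquad\rho_\tau[\psi]\le C\rho_\tau[\jw^l\psi]^{\frac2{l+2}},
\end{equation}
with $C$ depending on $l$ and $\|\psi\|_\infty$. Let $M^j$ be the moment obtained by replacing $h$ by $h_j=h(0)\circ Z_j(t)^{-1}$. It is finite, since $b_j$ is bounded. Along a line, (\ref{interp}) and H\"older's inequality give
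\[
\frac{dM^j}{dt}\le C\fint\!\!\int|\chi_{1/j}*\cE|\,\rho_\tau[\jw^{l-1}h_j^a]\,dx_\perp d\tau\le C\,\mathsf e_{l+2}\,(M^j)^{\frac{l+1}{l+2}},
\]
where $\rho_\tau$ acts in $q$ at fixed $u$. We integrate this inequality. Then (\ref{moment}) follows from (\ref{rep}) and Fatou's lemma.

\subsection*{\underline{Step 2}: Boundedness of the field}

All bounds are on a fixed interval $[0,T]$. Take $a=1$ and $0<l<\min(2,m'-2)$. Define $r\in(1,2)$ by $\frac1r=\frac12+\frac1{l+2}$. For $\psi=h(t,\cdot,z,u)$, (\ref{interp}) gives
\[
\|\rho_\tau[\psi]\|_r\le\|\rho_\tau[\psi]\|_1^{1/2}\,\|\rho_\tau[\psi]\|_{(l+2)/2}^{1/2}\le CM_{1,l}^{\frac1{l+2}} .
\]
By Lemma \ref{ell}(a), elliptic regularity and the embedding $W^{1,r}(\T^2)\subset L^{l+2}(\T^2)$,
\[
\mathsf e_{l+2}(t,z)\le C\int\kappa(u)\,M_{1,l}^{\frac1{l+2}}\,du .
\]
The right-hand side belongs to $L^\infty(0,T;L^1(\T))$, by the bound on the kinetic energy. Inserting (\ref{moment}), we get
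\[
\mathsf e_{l+2}(t,z)\le C_1+C_1\int_0^t\!\!\int\kappa(u)\,\mathsf e_{l+2}\big(t',z-(t-t')u\big)\,dudt' .
\]
The function $\bar{\mathsf e}(t)=C_1\exp(C_1\|\kappa\|_1t)$ satisfies this relation with equality. So the bounded function $Y(t)=\int(\mathsf e_{l+2}-\bar{\mathsf e})_+\,dz$ satisfies $Y(t)\le C_1\|\kappa\|_1\int_0^tY$, and it vanishes. Thus $\mathsf e_s$ is bounded for some $s>2$.

We now improve $s$. Suppose that $\mathsf e_s$ is bounded, and take $l=s-2$ and $\max(1,s/m')<a<s/2$. By (\ref{moment}), $M_{a,l}$ is bounded. Since $l/(a-1)>2$, H\"older's inequality in $w$ gives $\|\rho_\tau[\psi]\|_a^a\le CM_{a,l}$. So $\rho_\tau[G]$ is bounded in $L^a(\T^2)$, and $\cE$ in $W^{1,a}(\T^2)$, uniformly in $(t,\tau,z)$. If $s>4$, we can take $a>2$, and $\cE$ is bounded. If $s\le4$, we find that $\mathsf e_{s_1}$ is bounded whenever $\frac12-\frac1{s_1}<2(\frac12-\frac1s)$. After finitely many steps, $\cE$ is bounded.

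The fields $b_j$ are then uniformly bounded, so (\ref{rep}) gives $G\le C\kappa\jw^{-m'}$. Hence $\rho_\tau[G]$ and $\Delta_\perp V$ are bounded. Consequently $b$ and the $b_j$ are uniformly log-Lipschitz in $q$, and $X_j$ converges uniformly to the flow $X$ of $b(t,\cdot,z+tu)$. The function $G(t)$ is the image of $G_0$ under $(q,z,u)\mapsto(X(t;z,u)q,z+tu,u)$.

\subsection*{\underline{Step 3}: Comparing two solutions}

Let $G^1,G^2$ be two solutions, with flows $X^1,X^2$, and let $D(t)=\int_\Omega G_0|X^1-X^2|^2$. The two solutions have the same motion in $(z,u)$. So the densities $\rho^i=\rho_\tau[G^i(t)](\cdot,z)$ have the same mass on $\T^2$, and their quadratic Wasserstein distance satisfies $\int W_2(\rho^1,\rho^2)^2\,dz\le2D(t)$. We have
\[
\|\cE^1-\cE^2\|_{L^2(\T^2)}\le\|\rho^1-\rho^2\|_{\dot H^{-1}(\T^2)}\le\max_i\|\rho^i\|_\infty^{1/2}\,W_2(\rho^1,\rho^2).
\]
The first inequality follows by testing with $V^1-V^2$, since $N$ is increasing. The second one is Loeper's inequality. Therefore
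\[
\int_\Omega G^2\,|b^1-b^2|^2\le2\fint\!\!\int\rho_\tau[G^2]\,|\cE^1-\cE^2|^2\,dxd\tau\le CD(t).
\]
With the log-Lipschitz bound on $b^1$ and the concavity of $s\mapsto s\log(e+1/s)$, this yields $D'\le CD\log(e+1/D)$. Since $D(0)=0$, Osgood's lemma gives $D=0$. \qed

\section{Proof of Theorem \ref{sharp}}

\subsection*{\underline{Step 1}: Reduction to the limit system}

Let $G_0^j$ be bounded, compactly supported probability densities on $\Omega$, with uniformly bounded kinetic energy. Fix $j$, and consider Arsenev solutions of (\ref{VP}) with datum $G_0^j\circ\Theta_0^{-1}$. Their initial potential energy is $O(\ep)$. By Theorems \ref{main}(iii) and \ref{uniq}, after filtering they converge in $C([0,j];L^1)$ to the unique solution $G^j$ of (\ref{lim}) with datum $G_0^j$. We can thus choose $\ep_j\downarrow0$ so that (H1) holds and
\[
\sup_{t\le j}\|f_{\ep_j}(t)\circ\Theta_{t/\ep_j}-G^j(t)\|_1\le1/j .
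\]
It remains to choose $G_0^j$ and to study $G^j$. We will use a consequence of (\ref{bessel}) and of the addition formula for $J_0$: if $\mu\in L^1(\R^2)$ is radial, then
\begin{equation}\label{radial}
H[\mu(w)\cos(k\cdot y)]=\frac{J_0(|k||w|)\cos(k\cdot y)}{1+|k|^2}\int\mu(w')\,J_0(|k||w'|)\,dw' .
\end{equation}

\subsection*{\underline{Step 2}: A non-integrable flux for $p=4/3$}

Suppose that a datum depends on $q$ only through $(y_1,|w|)$. By (\ref{bessel}), the operator $H$ preserves this symmetry. The field is then directed along $y_2$ and the angle of $w$, and it does not depend on these two variables. So the freely transported function $G_0(q,z-tu,u)$ is a renormalized solution.

For $i\ge1$ let $\ell_i=2^{8i}$, $R_i=e^{\ell_i}$ and $\delta_i=R_i^{-5}$. Set
\[
m_i(z,u)=2^{-i}\delta_i^{-3/2}\,\mathbf 1_{[0,\delta_i]^2}(z,u),
\]
\[
\phi_i(q)=\mathbf 1_{|w|\le1}+\ell_i^{-3/4}|w|^{-3/2}\,\mathbf 1_{1<|w|<R_i}\,\big(1+\cos(2\pi y_1)\operatorname{sign}J_0(2\pi|w|)\big).
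\]
We have $\|m_i\|_{4/3}=2^{-i}$, $\|m_i\|_1=2^{-i}\delta_i^{1/2}$, $\|\phi_i\|_{4/3}\le C$ and $\int\jw^2\phi_i\le CR_i^{5/2}=C\delta_i^{-1/2}$. So the series $\sum_im_i\phi_i$ converges in $L^1\cap L^{4/3}$, and its sum has finite kinetic energy. Let $G_0^j$ be its partial sums and $G_0$ its sum, all normalized to have mass one. The solutions $G^j$ are freely transported, and they converge to $G(t)=G_0(q,z-tu,u)$.

By (\ref{radial}), $H[\phi_i]$ is a constant plus $c_iJ_0(2\pi|w|)\cos(2\pi y_1)$, where
\[
c_i=\frac{2\pi\,\ell_i^{-3/4}}{1+4\pi^2}\int_1^{R_i}|J_0(2\pi r)|\,r^{-1/2}\,dr\ge c\,\ell_i^{1/4}=c\,4^i .
\]
Here we used $J_0(s)=\sqrt{2/(\pi s)}\cos(s-\pi/4)+O(s^{-3/2})$. The function $\tilde m_i(t,z)=\int m_i(z-tu,u)\,du$ has mass $2^{-i}\delta_i^{1/2}$, and its support has length at most $(1+t)\delta_i$. Hence $\int\tilde m_i^2\,dz\ge4^{-i}/(1+t)$. Since $|b|\ge|\partial_{y_1}H|$ and all the $c_i$ are positive, for every $t\geq 0$ we get
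\[
\int_{Q_1\times\T\times[0,1]}G\,|b|\ \ge\ c\int\Big(\sum_i\tilde m_i\Big)\Big(\sum_ic_i\tilde m_i\Big)dz\ \ge\ \frac c{1+t}\sum_ic_i4^{-i}=\infty .
\]
This proves (a).

\subsection*{\underline{Step 3}: An initial layer for $p=1$}

We concentrate the ions on many thin sheets. Each sheet spreads out almost at once, but before that it evolves by an amount of order one under its own field.

We first choose a perpendicular profile which is not stationary. Let $\mu$ be a smooth radial probability density supported in $\{|w|\le1/4\}$, and let
\[
\phi(q)=\mu(w)\big(1+\tfrac12\cos2\pi y_1+\tfrac12\cos4\pi y_2\big).
\]
By (\ref{radial}), $H[\phi]=1+d_1J_0(2\pi|w|)\cos2\pi y_1+d_2J_0(4\pi|w|)\cos4\pi y_2$, and $d_1>0$ because $J_0>0$ on $[0,\pi/2]$. Therefore
\[
\varphi:=-b[\phi]\cdot\nabla\phi=-4\pi^2\mu(w)\big(d_1J_0(2\pi|w|)-d_2J_0(4\pi|w|)\big)\sin2\pi y_1\,\sin4\pi y_2
\]
is a non-zero element of $C_c^\infty(Q)$. Set $\mathcal B(\psi)=\int\psi\,b[\psi]\cdot\nabla\varphi\,dq$. Integrating by parts, we find $\mathcal B(\phi)=\|\varphi\|_2^2>0$.

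Let $\mathcal P$ be the set of probability densities on $Q$ which are supported in $Q_2$ and bounded by $\|\phi\|_\infty$. For $\psi\in\mathcal P$, the densities $\rho_\tau[\psi]$ are uniformly bounded. So the fields $b[\psi]$ are equicontinuous and bounded by a constant $C_2$. As they depend linearly on $\psi$, the functional $\mathcal B$ is weakly continuous on $\mathcal P$. Choose $c>0$ with $3C_2c<1$ and such that
\begin{equation}\label{B}
\psi\in\mathcal P,\quad W_1(\psi,\phi)\le3C_2c\qquad\Longrightarrow\qquad\mathcal B(\psi)\ge\tfrac12\mathcal B(\phi).
\end{equation}

Let $\theta_j=e^{-cj}$, and let $\lambda_j$ be the $1$-periodic extension of $\theta_j^{-1}\mathbf 1_{[0,\theta_j]}$. We take
\[
G_0^j=\lambda_j(jz)\,\mathbf 1_{[0,1]}(u)\,\phi(q),
\]
which converges narrowly to $G_0=\mathbf 1_{[0,1]}(u)\phi(q)$. Note that $\int G_0^j\varphi=\int G_0\varphi$. The marginal of $G^j$ in $(z,u)$ is freely transported, so
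\[
n_j(t,z):=\int G^j\,dqdu=\frac1{jt}\int_{jz-jt}^{jz}\lambda_j\ \le\ \min\Big(\frac1{\theta_j},\,1+\frac1{jt}\Big).
\]
For large $j$, it follows that
\begin{equation}\label{up}
\int_0^c\|n_j(t)\|_\infty\,dt\le\frac1j+c+\frac1j\log\frac{cj}{\theta_j}\le3c .
\end{equation}
On the other hand, $n_j(t)$ has mass one, and its support has measure at most $2jt$ when $t\ge\theta_j/j$. Hence
\begin{equation}\label{down}
\int_0^{1/j}\!\!\int n_j^2\,dzdt\ge\int_{\theta_j/j}^{1/j}\frac{dt}{2jt}=\frac c2 .
\end{equation}

Where $n_j>0$, set $\psi_{t,z}=n_j^{-1}\int G^j\,du$. The field of $G^j$ is $b^j=n_j\,b[\psi_{t,z}]$. By the proof of Theorem \ref{uniq}, it is bounded and $G^j$ is transported by its flow. So $\psi_{t,z}$ is an average of images of $\phi$ under measure-preserving maps which move points by at most $L(t)=\int_0^t\|b^j\|_\infty$. As long as $L(t)\le1$, we have $\psi_{t,z}\in\mathcal P$ and $L'\le C_2\|n_j\|_\infty$. By (\ref{up}) and continuity, $L\le3C_2c$ on $[0,c]$. Thus (\ref{B}) applies to $\psi_{t,z}$ on this interval. With (\ref{down}), we conclude that for $1/j\le t\le c$,
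\[
\int_\Omega\big(G^j(t)-G_0\big)\varphi=\int_0^t\!\!\int n_j^2\,\mathcal B(\psi_{t',z})\,dzdt'\ge\frac c4\,\mathcal B(\phi).
\]
This proves (b). \qed

\section{Concluding comments}

\subsection{Comments on the results}

In \cite{HK1}, the parallel electric field is shown to vanish in the sense of distributions, which leaves room for oscillations of order one. By Theorem \ref{main}(ii), such oscillations do not occur. The true Maxwell-Boltzmann law does not restore a parallel force, even in the presence of vacuum.

The screening by the electrons is essential. With a fixed neutralizing background, the system contains the one-dimensional quasineutral limit, and the formal limit is false in general; see \cite{HK3} and the example of Grenier recalled there.

\subsection{Prospects}

Three questions remain open. We do not know whether (\ref{lim}) has a unique solution for unbounded data. For the law (B), we do not claim that the exponent $4/3$ is optimal, since (\ref{weight}) shows that large densities are screened more strongly. Finally, statements (i)--(iii) use the energy only to make the solutions tight in velocity, and we do not know whether tightness of the initial data would be enough.

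\begin{thebibliography}{99}
\bibitem{ACF} L. Ambrosio, M. Colombo and A. Figalli. On the Lagrangian structure of transport equations: the Vlasov-Poisson system. \emph{Duke Math. J.} 166, 2017.
\bibitem{AC} L. Ambrosio and G. Crippa. Continuity equations and ODE flows with non-smooth velocity. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144:1191--1244, 2014.
\bibitem{Ar} A. A. Arsenev. Existence in the large of a weak solution of Vlasov's system of equations. \emph{Zh. Vychisl. Mat. Mat. Fiz.} 15:136--147, 1975.
\bibitem{Bez} M. B\'ezard. R\'egularit\'e $L^p$ pr\'ecis\'ee des moyennes dans les \'equations de transport. \emph{Bull. Soc. Math. France} 122, 1994.
\bibitem{BBC} A. Bohun, F. Bouchut and G. Crippa. Lagrangian solutions to the Vlasov-Poisson system with $L^1$ density. \emph{J. Differential Equations} 260, 2016.
\bibitem{Bos} M. Bostan. The Vlasov-Poisson system with strong external magnetic field. Finite Larmor radius regime. \emph{Asymptot. Anal.} 61:91--123, 2009.
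\bibitem{BF} M. Bostan and A. Finot. The effective Vlasov-Poisson system for the finite Larmor radius regime. \emph{Multiscale Model. Simul.} 14, 2016.
\bibitem{BFH} M. Bostan, A. Finot and M. Hauray. The effective Vlasov-Poisson system for strongly magnetized plasmas. \emph{C. R. Math. Acad. Sci. Paris} 354:771--777, 2016.
\bibitem{BC} F. Bouchut and G. Crippa. Lagrangian flows for vector fields with gradient given by a singular integral. \emph{J. Hyperbolic Differ. Equ.} 10, 2013.
\bibitem{BS} H. Brezis and W. A. Strauss. Semi-linear second-order elliptic equations in $L^1$. \emph{J. Math. Soc. Japan} 25, 1973.
\bibitem{CP} F. Castella and B. Perthame. Estimations de Strichartz pour les \'equations de transport cin\'etique. \emph{C. R. Acad. Sci. Paris S\'er. I} 322, 1996.
\bibitem{CKS} Y.-P. Choi, D. Koo and S. Song. Global existence of Lagrangian solutions to the ionic Vlasov-Poisson system. arXiv:2501.13872.
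\bibitem{CDL} G. Crippa and C. De Lellis. Estimates and regularity results for the DiPerna-Lions flow. \emph{J. Reine Angew. Math.} 616, 2008.
\bibitem{DL1} R. J. DiPerna and P.-L. Lions. Solutions globales d'\'equations du type Vlasov-Poisson. \emph{C. R. Acad. Sci. Paris S\'er. I} 307, 1988.
\bibitem{DL2} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98, 1989.
\bibitem{DLM} R. J. DiPerna, P.-L. Lions and Y. Meyer. $L^p$ regularity of velocity averages. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8, 1991.
\bibitem{FM} E. Fr\'enod and A. Mouton. Two-dimensional finite Larmor radius approximation in canonical gyrokinetic coordinates. \emph{J. Pure Appl. Math. Adv. Appl.} 4:135--166, 2010.
\bibitem{FS} E. Fr\'enod and E. Sonnendr\"ucker. The finite Larmor radius approximation. \emph{SIAM J. Math. Anal.} 32:1227--1247, 2001.
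\bibitem{GH} P.-A. Giorgi and M. Hauray. Well-posedness of a 2D gyrokinetic model with equal Debye length and Larmor radius. arXiv:2207.04428.
\bibitem{GPI} M. Griffin-Pickering and M. Iacobelli. Global well-posedness for the Vlasov-Poisson system with massless electrons in the 3-dimensional torus. \emph{Comm. Partial Differential Equations} 46, 2021.
\bibitem{HK1} D. Han-Kwan. The three-dimensional finite Larmor radius approximation. \emph{Asymptot. Anal.} 66:9--33, 2010. arXiv:0812.2528.
\bibitem{HK2} D. Han-Kwan. Effect of the polarization drift in a strongly magnetized plasma. \emph{ESAIM Math. Model. Numer. Anal.} 46:929--947, 2012.
\bibitem{HK3} D. Han-Kwan. On the three-dimensional finite Larmor radius approximation: the case of electrons in a fixed background of ions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30:1127--1157, 2013.
\bibitem{LP} P.-L. Lions and B. Perthame. Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system. \emph{Invent. Math.} 105, 1991.
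\bibitem{Loe} G. Loeper. Uniqueness of the solution to the Vlasov-Poisson system with bounded density. \emph{J. Math. Pures Appl.} 86, 2006.
\end{thebibliography}

\end{document}
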